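\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[MZ inequalities for arbitrary subspaces]{Marcinkiewicz--Zygmund inequalities\\ for arbitrary subspaces of function lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, how many nodes are needed to discretize the norm of a $p$-convex and $q$-concave Banach function lattice on an arbitrary $n$-dimensional subspace. The answer is $n^{\alpha}$ with $\alpha=1+(q-\min\{p,2\})/\min\{q,2\}$. For $p<\min\{q,2\}$ this exceeds the exponent $\max\{1,q/2\}$ known for $L_q$. A Banach lattice admits a polynomial bound if and only if it has finite concavity. The same exponent governs sampling recovery with an error controlled by best one-sided approximation. For rearrangement invariant quasi-Banach spaces we prove Marcinkiewicz--Zygmund inequalities in the classical step function form, without any Bernstein inequality.
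\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Marcinkiewicz and Zygmund (MZ), the $L_p$ norm of a trigonometric polynomial is determined up to a constant factor by its values on a sufficiently fine uniform grid. In other words,
\begin{equation}\label{step}
C^{-1}\bigg\|\sum_{k=1}^N|f(x_k)|\chi_{\Omega_k}\bigg\|_X\le\|f\|_X\le C\bigg\|\sum_{k=1}^N|f(x_k)|\chi_{\Omega_k}\bigg\|_X,\qquad f\in F,
\end{equation}
where $X=L_p$, $F$ is the space of polynomials of a given degree, the $\Omega_k$ are the cells of the grid, and $N$ is proportional to $\dim F$.

Kolomoitsev and Tikhonov \cite{KT} asked for which function lattices $X$, subspaces $F$, and nodes such an inequality holds. They showed that a Bernstein inequality for $F$ in $X$ is sufficient. For $X=L_q$ no smoothness is needed: every $n$-dimensional subspace admits a weighted discretization with about $n^{\max\{1,q/2\}}$ nodes, see Subsection~\ref{hist}. This suggests the following question.

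\smallskip
\noindent{\it How many nodes are needed to discretize the norm of a general function lattice on an arbitrary $n$-dimensional subspace?}
\smallskip

The form \eqref{step} cannot be kept in this generality (Remark~\ref{nostep}). We therefore look for an inequality
\begin{equation}\label{mz}
(1-\e)\|f\|_X\le\big\|(f(x_k))_{k=1}^N\big\|_Y\le\|f\|_X,\qquad f\in F,
\end{equation}
in which $\|\cdot\|_Y$ is a lattice norm on $\C^N$. Like the weights in the $L_q$ theory, this norm may depend on $F$. Put
\begin{equation}\label{alpha}
\alpha(p,q)=\begin{cases}2-p/q,& 1\le p\le q\le2,\\ 1+(q-p)/2,& 1\le p\le 2\le q,\\ q/2,& 2\le p\le q.\end{cases}
\end{equation}
Our main result is that in a $p$-convex and $q$-concave Banach lattice, \eqref{mz} holds for every $n$-dimensional $F$ with $N\le Cn^{\alpha(p,q)}\log^Cn$ (Theorem~\ref{main}). The exponent is optimal for all $p$ and $q$, already in the mixed Lebesgue spaces (Theorem~\ref{lower}). For instance, $L_1$ and $L_2$ need about $n$ nodes, whereas $L_2(L_1)$ needs about $n^{3/2}$. If $X$ is not $q$-concave for any finite $q$, then exponentially many nodes may be needed (Corollary~\ref{dich}).

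For rearrangement invariant spaces we obtain \eqref{step} itself. It suffices that $F$ satisfy a Nikolskii inequality, whose constant enters only logarithmically. The same nodes then serve all spaces with the same structural constants (Theorem~\ref{ri}).

We do not determine the powers of the logarithm, and our nodes are not explicit. For general quasi-Banach lattices we obtain only a polynomial bound (Remark~\ref{quasi}).

{\it Notations.} Throughout, $X$ is a real or complex Banach or quasi-Banach function lattice on a measure space $(\Omega,\mu)$. The subspace $F\subset X$ consists of everywhere defined functions, $\dim F\le n$, $n\ge2$, and $B_F$ is its unit ball. We put
$$
\HH=\HH(F)=\operatorname{conv}\{|f|:\ f\in B_F\}.
$$
The lattice $X$ is $p$-convex and $q$-concave with constant $M$ if for all finite families
$$
\Big\|\Big(\sum|y_j|^p\Big)^{1/p}\Big\|_X\le M\Big(\sum\|y_j\|_X^p\Big)^{1/p},\quad
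\Big(\sum\|y_j\|_X^q\Big)^{1/q}\le M\Big\|\Big(\sum|y_j|^q\Big)^{1/q}\Big\|_X.
$$
Every Banach lattice is $1$-convex. The letters $C,c$ denote positive constants that may depend on the structural parameters of $X$ but not on $n$, $F$, or $\e$. Independent uniform random signs are denoted by $\sigma_i$.

{\it Structure of the paper.} Section~2 contains the proof of \eqref{mz}, and Section~3 the lower bounds. Section~4 treats rearrangement invariant spaces and ends with historical notes. Section~5 gives applications. The known results that we use are stated in the Appendix.

\section{MZ inequalities in Banach lattices}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $X$ be a $p$-convex and $q$-concave Banach function lattice with constant $M$, $1\le p\le q<\infty$. Let $\dim F\le n$, $0<\e\le1/2$, and $Q=\max\{q,2\}$. There is a set $S=\{x_1,\dots,x_N\}\subset\Omega$ with
$$
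N\le C(p,q,M)\,n^{\alpha(p,q)}\Big(\frac1\e\log\frac n\e\Big)^{Q+5}
$$
that has the following properties.

\smallskip
\noindent{\rm(A)} If $u,h\in\HH$ and $u\le h$ on $S$, then $\|(u-h)_+\|_X\le\e$.

\smallskip
\noindent{\rm(B)} Inequality \eqref{mz} holds for the lattice norm
\begin{equation}\label{Y}
\|y\|_Y=\inf\Big\{\sum_l\|h_l\|_X:\ h_l\in F,\ \ |y_k|\le\sum_l|h_l(x_k)|,\ k=1,\dots,N\Big\}.
\end{equation}
\end{theorem}

To obtain (A), we must place a node in each set on which some $u$ substantially exceeds some $h$. We sort these sets by the size $t$ of the excess relative to a weight $\omega$. Up to logarithms, the sets of level $t$ have entropy at most $t^{-p}$, and their measure is at least $t^{-p}n^{-\alpha}$ for a suitable probability measure. Random nodes will therefore meet all of them.

\subsection{Entropy and measure of level sets}\label{finite}

In this subsection $\Omega$ is finite, the scalars are real, $M=1$, $1\le p\le2$, and the functions in $F$ have no common zero. We write $\|\cdot\|$ for $\|\cdot\|_X$.

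\begin{lemma}\label{dens}
There is a positive function $\omega$ such that $\|\omega\|\le8n^{1/p}$, $|f|\le\omega$ for $f\in B_F$, and the following holds. If $Z\subset\Omega$ has at most $m$ points, $m\ge2$, and $t>0$, then $B_F$ has a $t$-net for the seminorm $\max_Z|f|/\omega$ with at most $2\exp\big(C(t^{-1}\log m)^p\big)$ elements.
\end{lemma}

\begin{proof}
For $g\ge0$ put $\|y\|_g^p=\sum_xg(x)|y(x)|^p$. Let $G$ be the compact convex set of all $g\ge0$ with $\|\cdot\|_g\le\|\cdot\|$. By $p$-convexity, $y\mapsto\||y|^{1/p}\|^p$ is a lattice norm. Hence $\|y\|=\max_{g\in G}\|y\|_g$.

The function $g\mapsto\int_F\exp(-\|f\|_g^p)\,df$ is lower semicontinuous, and it is finite for strictly positive $g$. Let $g$ minimize it on $G$. Let $\zeta$ be a random element of $F$ with density proportional to $\exp(-\|f\|_g^p)$. Differentiating from $g$ towards any $g'\in G$ and using homogeneity, we get
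$$
\E\|\zeta\|_{g'}^p\le\E\|\zeta\|_g^p=\frac{\dim F}p\le n.
$$
Thus $\omega_0=(\E|\zeta|^p)^{1/p}$ satisfies $\|\omega_0\|\le n^{1/p}$. We set $\omega=8\omega_0$.

Let $K\subset F$ be a symmetric Borel set. The events $\zeta\in\pm f+K$ have the same probability. Averaging the two and using the convexity of the exponential together with $|a+b|^p+|a-b|^p\le2|a|^p+2|b|^p$, we obtain
\begin{equation}\label{shift}
\PP(\zeta\in f+K)\ge e^{-\|f\|^p}\,\PP(\zeta\in K),\qquad f\in F.
\end{equation}

First take $K=\{v:|v(x)|\le2\omega_0(x)\}$, which has probability at least $1/2$. For $f\in B_F$ it follows that $|\zeta(x)|\ge|f(x)|-2\omega_0(x)$ with probability at least $1/(2e)$. Hence $|f(x)|\le(2+2e)\omega_0(x)\le\omega(x)$.

Next take $K=\{v:|v|\le L\omega\text{ on }Z\}$ with $L=C\log m$. Since $\zeta$ is log-concave, Lemma~\ref{Aprob}(i) gives $\PP(\zeta\in K)\ge1/2$. If $f_1,\dots,f_J\in B_F$ have mutual distances greater than $t$, the sets $(2L/t)f_j+K$ are disjoint. By \eqref{shift}, $J\le2\exp((2L/t)^p)$. A maximal family of this kind is the required net.
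\end{proof}

If a small relative error is allowed, the convex hull $\HH$ has almost the same entropy as $B_F$.

\begin{lemma}\label{hull}
Let $0<\eta\le1/8$, $0<t\le1$, and let $Z\subset\Omega$ have at most $m$ points, where $m\ge1/\eta$. There is a family $\mathcal U$ of functions on $Z$ with
$$
\log\#\mathcal U\le C(\eta^{-1}\log m)^5\,t^{-p}
$$
such that for every $h\in\HH$ some $\tilde h\in\mathcal U$ satisfies $|h-\tilde h|\le\eta h+t\omega$ on $Z$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $h$ coincides on $Z$ with a convex combination $\sum_{l=1}^{m+1}c_l|h_l|$, $h_l\in B_F$. Let $\xi_l$ be independent standard Cauchy variables and put $v=\sum_lc_l\xi_lh_l\in F$. For $z\in Z$, the variable $v(z)$ is distributed as $h(z)\xi_1$. Since $\PP(|\xi_1|\le s)=\frac2\pi\arctan s$, each of the events
$$
|v(z)|>(1+\eta)h(z),\qquad|v(z)|<(1-\eta)h(z)
$$
has probability at most $1/2-\eta/4$. Moreover, for a suitable $R=C\eta^{-1}\log m$,
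$$
\PP(\|v\|>R)\le\sum_l\E\min\Big\{1,\frac{c_l|\xi_l|}R\Big\}\le C\sum_l\frac{c_l}R\log\frac{eR}{c_l}\le\frac{C\log(eR(m+1))}R\le\frac\eta8.
$$
Replace $v$ by $0$ when $\|v\|>R$. The two events above still have probability at most $1/2-\eta/8$.

Take an odd number $J\asymp\eta^{-2}\log m$ of independent copies of $v$. By Hoeffding's inequality and the union bound, there are $v_1,\dots,v_J\in RB_F$ such that
$$
\big|\operatorname{median}_j|v_j(z)|-h(z)\big|\le\eta h(z),\qquad z\in Z.
$$
Replacing each $v_j$ by an element of a fixed $t$-net of $RB_F$ changes the median by at most $t\omega(z)$. Let $\mathcal U$ consist of all medians obtained from this net. By Lemma~\ref{dens}, $\log\#\mathcal U\le CJ(Rt^{-1}\log m)^p$, and it remains to use $p\le2$.
\end{proof}

\begin{lemma}\label{meas}
There is a probability measure $\nu$ on $\Omega$ such that for all $A\subset\Omega$
\begin{equation}\label{nu}
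\nu(A)\ge\frac12\bigg(\frac{\|\omega\chi_A\|}{\|\omega\|}\bigg)^q+\frac1{2n^{Q/2}}\max_{f\in B_F}\|f\chi_A\|^Q.
\end{equation}
\end{lemma}

\begin{proof}
Denote the right-hand side by $\psi(A)$. By linear programming duality, it is enough to show that $\sum_A\pi_A\psi(A)\le1$ whenever $\pi_A\ge0$ and $\sum_A\pi_A\chi_A\le1$. For such weights, $q$-concavity gives $\sum_A\pi_A\|\omega\chi_A\|^q\le\|\omega\|^q$.

By the Hahn--Banach theorem, there are $y_A\in F^*$ with $|y_A(f)|\le\|f\chi_A\|$ on $F$ and $\|y_A\|_{F^*}=\max_{B_F}\|f\chi_A\|$. Since $X$ is also $Q$-concave with constant one, $\sum_A\pi_A|y_A(f)|^Q\le\|f\|^Q$. Lemma~\ref{Alat}(iii) now yields $\sum_A\pi_A\|y_A\|_{F^*}^Q\le n^{Q/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\it Step 1. Reductions.} Assertion (B) follows from (A). Indeed, after common zeros of $F$ are removed from $S$, formula \eqref{Y} defines a lattice norm, and the upper bound in \eqref{mz} is clear. Suppose that $\|f\|_X=1$ and $|f|\le h=\sum|h_l|$ on $S$, where $a=\sum\|h_l\|_X<1$. Then $h\in\HH$, and (A) gives $1\le\|h\|_X+\e\le a+\e$.

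In proving (A) we may change $n$ and $\e$ by constant factors. By Lemma~\ref{Alat}(i) and \eqref{alpha}, we may assume that $M=1$ and $p\le2$.

Let $(f_i)$ be an Auerbach basis of $F$ and $\varphi=\sum|f_i|$. Then $\|\varphi\|_X\le n$, and the coordinates of any $f\in B_F$ are at most $1$ in modulus. Split $\{\varphi>0\}$ into finitely many measurable sets $E_j$ on which the vector $(f_i/\varphi)_i$ has $\ell_1$-oscillation at most $\theta=\e/(4n)$. Discard the null sets among them, choose $z_j\in E_j$, and put
$$
Ty=\sum_jy(z_j)\,\frac{\varphi\chi_{E_j}}{\varphi(z_j)}.
$$
The norm $\|Ty\|_X$ on functions on $\{z_j\}$ is $p$-convex and $q$-concave with constant one. We have $|y-Ty|\le\theta\varphi$ a.e.\ for $y\in B_F\cup\HH$. In particular, $\|Tf\|_X\le2\|f\|_X$ on $F$. Therefore (A) for this finite lattice with accuracy $\e/4$, applied to $u/2$ and $h/2$, gives $\|(u-h)_+\|_X\le\e/2+2\theta n=\e$.

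So we may assume that $\Omega$ is finite and contains no common zero of $F$. Finally, the identity $|f|=\frac14\int_0^{2\pi}|\operatorname{Re}(e^{is}f)|\,ds$ shows that $\HH(F)\subset\frac\pi2\HH(\operatorname{Re}F)$, and $\operatorname{Re}F$ has real dimension at most $2n$. We are now in the setting of Subsection~\ref{finite}.

\smallskip
{\it Step 2. Each bad pair has a large level set.} Call a pair $u,h\in\HH$ bad if $\|(u-h)_+\|>\e$. For such a pair put $w=(1-\e/2)u-h$. Then $w\le\omega$ and $\|w_+\|>\e/2$. Let $J=\lceil\log_2(32n/\e)\rceil$, and let $t$ run over $2^{-1},\dots,2^{-J}$. We have
$$
w_+\le2^{-J}\omega+\sum_tt\,\omega\chi_{\{w>t\omega\}},\qquad\|2^{-J}\omega\|\le\frac\e4.
$$
Hence, for some $t$, the set $A=\{w>t\omega\}$ satisfies $t\|\omega\chi_A\|\ge\gamma:=\e/(4J)$. Since $u\ge t\omega$ on $A$, we also have $\max_{B_F}\|f\chi_A\|\ge\|u\chi_A\|\ge\gamma$.

Take the geometric mean of the two terms in \eqref{nu} with weights $p/q$ and $1-p/q$. Since $\alpha=\alpha(p,q)=1+\frac Q2(1-\frac pq)$, we get
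\begin{equation}\label{large}
\nu(A)\ge\frac12\Big(\frac\gamma{8tn^{1/p}}\Big)^p\Big(\frac{\gamma^Q}{n^{Q/2}}\Big)^{1-p/q}\ge2\beta t^{-p},\qquad\beta:=\frac{\gamma^Q}{256\,n^{\alpha}}.
\end{equation}

\smallskip
{\it Step 3. A preliminary sample.} Let $\nu_Z$ be the empirical measure of a sample $Z=(z_1,\dots,z_m)$ of independent points with law $\nu$. The vectors $((f/\omega)(z_i))_i$, $f\in B_F$, lie in a subspace of $\R^m$ of dimension at most $n$ and have Euclidean length at most $\sqrt m$. Thus
$$
\E\sup_{f\in B_F}\frac1m\sum_i\sigma_i\frac{f(z_i)}{\omega(z_i)}\le\sqrt{\frac nm}.
$$
By contraction and convexity, the same bound holds with $\HH$ in place of $B_F$. Let $\psi_t$ equal $0$ on $(-\infty,t/2]$ and $1$ on $[t,\infty)$, and be linear in between. By Lemma~\ref{Aprob}(ii),
$$
\E\sum_t\ \sup_{w\in\HH-\HH}\int\psi_t(w/\omega)\,d(\nu-\nu_Z)\le\sum_t\frac8t\sqrt{\frac nm}.
$$
All the suprema are nonnegative. The right-hand side is at most $\beta$ for a suitable $m$ with $16/\e\le m\le(n/\e)^C$. By \eqref{large}, we can fix $Z$ so that for every bad pair, with $t$ as in Step~2,
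\begin{equation}\label{largeZ}
\nu_Z\{w>t\omega/2\}\ge\beta t^{-p}.
\end{equation}

\smallskip
{\it Step 4. The nodes.} Let $\mathcal U_t$ be the family from Lemma~\ref{hull} for the parameters $\eta=\e/16$ and $t/16$. Let $\mathcal V_t$ consist of the sets
$$
V=\{z\in Z:\ (1-\e/4)\tilde u-\tilde h>t\omega/4\},\qquad\tilde u,\tilde h\in\mathcal U_t.
$$
Then $\log\#\mathcal V_t\le\Lambda t^{-p}$ with $\Lambda=C(\e^{-1}\log(n/\e))^5$. If $\tilde u$ and $\tilde h$ approximate $u$ and $h$ as in that lemma, then on $Z$
$$
(1+\eta)w-\frac{t\omega}8\le(1-\e/4)\tilde u-\tilde h\le(1-\eta)(u-h)+\frac{t\omega}8.
$$
Consequently, $Z\cap\{w>t\omega/2\}\subset V\subset\{u>h\}$. By \eqref{largeZ}, for each bad pair the set $\{u>h\}$ contains some $V\in\mathcal V_t$ with $\nu_Z(V)\ge\beta t^{-p}$.

Let $S$ consist of $N=\lceil(\Lambda+1)/\beta\rceil$ independent points with law $\nu_Z$. The probability that $S$ misses one of these sets $V$ is at most
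$$
\sum_t\exp\big((\Lambda-N\beta)t^{-p}\big)\le\sum_{j\ge1}e^{-2^j}<1.
$$
So some choice of $S$ meets $\{u>h\}$ for every bad pair. This is (A), and $N$ satisfies the stated bound. \qed

\begin{remark}\label{nostep}
\rm No bound on $N$ in terms of $n$ is possible for \eqref{step} with disjoint sets $\Omega_k$, even in $2$-concave lattices. Fix an integer $K$. On $\Omega=\{1,\dots,nK\}$ put $v(i)=2^i$ and
$$
\|y\|_X^2=\|vy\|_{\ell_2}^2+K^{-1}\|vy\|_{\ell_1}^2.
$$
This norm is $2$-concave with constant one. We have $\|v\chi_E\|_{\ell_1}\le2\|v\chi_E\|_{\ell_2}$ for every set $E$. Hence, on step functions with at most $K$ steps, $\|\cdot\|_X$ is within a factor $\sqrt5$ of a Hilbert norm. On the other hand, the functions $\chi_E/v$ for $n$ disjoint $K$-point sets $E$ span a space $F$ that is $\sqrt2$-isomorphic to $\ell_1^n$. Thus \eqref{step} with $N\le K$ forces $C^2\ge\sqrt{n/10}$, however large $K$ is.
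\end{remark}

\begin{remark}\label{quasi}
\rm Let $X$ be $p$-convex and $q$-concave with constant one, where $0<p<1$. Then (A) holds with $N\le(n/\e)^C$. Indeed, with $\varphi$ as in Step~1 we have $\|\varphi\|_X^p\le n$. The formula $\|y\|_W=\|(|y|\varphi^{p-1})^{1/p}\|_X^p$ defines a $(q/p)$-concave lattice norm on $\{\varphi>0\}$, and $\|f\|_W\le n\|f\|_X$ on $F$. Splitting $y$ at the level $\theta\varphi$ gives $\|y\|_X^p\le\theta^pn+\theta^{p-1}\|y\|_W$. It remains to take $\theta^p=\e^p/(2n)$ and to apply Theorem~\ref{main} to $W$ with accuracy $(\e/n)^C$.
\end{remark}

\section{MZ inequalities with minimal number of nodes}

Suppose that $\|f\|_X$ is equivalent on $F$ to some nondecreasing function of the numbers $|f(x)|$, $x\in S$. This is the case in both \eqref{step} and \eqref{mz}. Then, with $D$ the product of the equivalence constants,
\begin{equation}\label{mon}
f,h\in F,\quad|f|\le|h|\text{ on }S\quad\Longrightarrow\quad\|f\|_X\le D\|h\|_X.
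\end{equation}
Even this weak property requires $n^{\alpha(p,q)}$ nodes.

\begin{theorem}\label{lower}
Let $1\le p\le q<\infty$ and $B,D\ge1$. Assume that for all $r,d\in\mathbb N$ the Banach lattice $X$ contains nonnegative functions $u_{j,i}$, $j\le r$, $i\le d$, with disjoint supports such that, for all $j\le r$ and $I\subset\{1,\dots,d\}$,
\begin{equation}\label{array}
\Big\|\sum_{i=1}^du_{j,i}\Big\|_X\ge1,\qquad\Big\|\sum_{l=1}^r\sum_{i\in I}u_{l,i}\Big\|_X\le B\,r^{1/q}\Big(\frac{\#I}d\Big)^{1/p}.
\end{equation}
Then for all large $n$ there is $F\subset X$, $\dim F\le n$, such that every $S$ satisfying \eqref{mon} has at least $c(p,q,B,D)\,n^{\alpha(p,q)}$ points.
\end{theorem}

\begin{proof}
Let $d=\lfloor n/2\rfloor$. We choose unit vectors $v_1,\dots,v_r\in\R^d$ and $\eta\ge0$ with
$$
|\langle v_j,v_l\rangle|\le\eta\quad(j\ne l),\qquad DBr^{1/q}\eta\le1/2.
$$
For $q\le2$ take an orthonormal basis, so that $r=d$ and $\eta=0$. For $q>2$ take a prime $P\in[\sqrt d/2,\sqrt d]$ and the normalized indicators of the graphs in $\mathbb F_P^2$ of polynomials of degree at most $\lceil q\rceil$. There are more than $P^q$ of them, and we may take $\eta=\lceil q\rceil/P$. We keep $r=\lfloor cd^{q/2}\rfloor$ of them, with $c$ small. Put
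$$
F=\Big\{\sum_{l,i}\big(\langle a,v_l\rangle+b_i\big)u_{l,i}:\ a,b\in\R^d\Big\},
$$
or the complex span of this space.

For some $j$, the supports of $u_{j,1},\dots,u_{j,d}$ together contain at most $\#S/r$ nodes. Let $I$ be the set of those $i$ for which the support of $u_{j,i}$ meets $S$. The functions
$$
f=\sum_{l,i}\langle v_j,v_l\rangle u_{l,i},\qquad h=\sum_{l,i}\big(\eta+\chi_I(i)\big)u_{l,i}
$$
belong to $F$, and $|f|\le h$ on $S$. By \eqref{mon} and \eqref{array},
$$
1\le\|f\|_X\le D\|h\|_X\le\frac12+DBr^{1/q}\Big(\frac{\#I}d\Big)^{1/p}.
$$
In particular, $I$ is nonempty, and
$$
\#S\ge r\,\#I\ge r\max\big\{1,(2DB)^{-p}\,d\,r^{-p/q}\big\}.
$$
In each of the three cases of \eqref{alpha}, this is of order $n^{\alpha(p,q)}$.
\end{proof}

\begin{example}\label{ex}
\rm Fix $\e$, and let $N_X(n)$ be the least number of nodes that suffices in \eqref{mz} for all $F\subset X$ with $\dim F\le n$.
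\begin{itemize}
\item[$(i)$] Let $X=L_q(L_p)$ be the mixed Lebesgue space on $[0,1]^2$, $1\le p\le q<\infty$. The indicators of the cells of an $r\times d$ grid, multiplied by $r^{1/q}$, satisfy \eqref{array} with $B=1$. Therefore
$$
cn^{\alpha(p,q)}\le N_X(n)\le C_\e\, n^{\alpha(p,q)}\log^{Q+5}n.
$$
\item[$(ii)$] The Lorentz space $X=L_{p,q}[0,1]$, $1<p<q<\infty$, is $q$-concave and $s$-convex for all $s<p$, see \cite{Cr}. Condition \eqref{array} holds for $u_{j,i}=C2^{j/p}\chi_{E_{j,i}}$, where the $E_{j,i}$ are disjoint and $|E_{j,i}|=2^{-j}/d$. Hence $N_X(n)=n^{\alpha(p,q)+o(1)}$.
\item[$(iii)$] For the variable Lebesgue space with $1\le p_-\le p(x)\le p_+<\infty$, Theorem~\ref{main} gives $N_X(n)\le n^{\alpha(p_-,p_+)+o(1)}$. No regularity of $p(\cdot)$ or of the measure is required.
\end{itemize}
\end{example}

\begin{corollary}\label{dich}
For a Banach function lattice $X$, the quantity $N_X(n)$ is bounded by a power of $n$ if and only if $X$ is $q$-concave for some $q<\infty$. Otherwise $N_X(n)\ge e^{cn}$ for large $n$.
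\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{main} with $p=1$. Suppose that $X$ has no finite concavity, and note that \eqref{mz} implies \eqref{mon} with $D=2$. Normalized random sign vectors provide $r\ge e^{cn}$ unit vectors $v_j\in\R^{n-1}$ with $|\langle v_j,v_l\rangle|\le1/5$ for $j\ne l$. Take $u_1,\dots,u_r$ from Lemma~\ref{Alat}(ii), and let $F$ consist of the functions $\sum_l(\langle a,v_l\rangle+b)u_l$. If $S$ misses the support of some $u_j$, then $f=\sum_l\langle v_j,v_l\rangle u_l$ and $h=\frac15\sum_lu_l$ violate \eqref{mon}.
\end{proof}

\section{MZ inequalities in rearrangement invariant spaces}

\subsection{The step function form}

Let $\mu$ be a nonatomic Borel probability measure on $\Omega\subset\R^d$, and write $\mu_f(\lambda)=\mu\{|f|>\lambda\}$. For $0<q<\infty$, $0<\rho\le1$, and $M\ge1$, let $\mathcal X(q,\rho,M)$ be the class of rearrangement invariant quasi-Banach function lattices $X\supset L_\infty$ such that $\|f+g\|_X^\rho\le\|f\|_X^\rho+\|g\|_X^\rho$ and
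\begin{equation}\label{boyd}
\mu_g\le s\mu_f,\quad0<s\le1\quad\Longrightarrow\quad\|g\|_X\le Ms^{1/q}\|f\|_X.
\end{equation}
This is a Boyd type condition. Neither convexity nor concavity is assumed.

\begin{theorem}\label{ri}
Let $\dim F\le n$ and $\sup_\Omega|f|\le H\|f\|_{L_2(\mu)}$ for $f\in F$, where $H\ge1$. For $0<\e\le1/2$ there are a partition $\Omega_1,\dots,\Omega_N$ of $\Omega$ and nodes $x_k\in\Omega_k$ with
$$
N\le Cn^{\max\{1,q/2\}}\Big(\frac1\e\log\frac{nH}\e\Big)^C,\qquad C=C(q,\rho,M),
$$
such that, simultaneously for all $X\in\mathcal X(q,\rho,M)$ and all $f\in F$,
\begin{equation}\label{rimz}
(1-\e)\|f\|_X\le\bigg\|\sum_{k=1}^N|f(x_k)|\chi_{\Omega_k}\bigg\|_X\le(1+\e)\|f\|_X.
\end{equation}
\end{theorem}

The proof repeatedly thins out a large set of nodes. In the next two lemmas $F$ is a space of functions on $[m]=\{1,\dots,m\}$, $\dim F\le n$, and
$$
\mathcal E(f)=\sum_{i=1}^m\min\{1,|f(i)|^2\}.
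$$
Note that $\mathcal E(f-g)\le2\mathcal E(f)+2\mathcal E(g)$. For $D\ge1$, call a nonempty set $B\subset[m]$ {\it $D$-free} if for each $\sigma\in\{-1,1\}^B$ there is $f\in\operatorname{Re}F$ with $\sigma_if(i)\ge1$ on $B$ and $\mathcal E(f)\le D\,\#B$.

\begin{lemma}\label{free}
Disjoint $D$-free sets $B_1,\dots,B_r$ have total size $\Sigma\le C_0nD$, where $C_0\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
For each $j$ choose the functions $f_{j,\sigma}$ in the definition so that $f_{j,-\sigma}=-f_{j,\sigma}$. Let $\sigma$ be a random sign vector on $\bigcup B_j$. Independently, let $\eta_j\in\{0,1\}$ be independent with mean $\beta=1/(4D)$. Put $g_j=\eta_jf_{j,\sigma|_{B_j}}$ and $f=\sum_jg_j$.

The $g_j$ are independent and symmetric. For $i\in B_l$, truncation at level $1$ and Chebyshev's inequality give
$$
\PP\Big(\Big|\sum_{j\ne l}g_j(i)\Big|\ge1\Big)\le\sum_j\E\min\{1,g_j(i)^2\}.
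$$
The sum of the right-hand sides over $i$ is at most $\beta D\Sigma$. The event on the left is independent of $\eta_l$. If it fails and $\eta_l=1$, then $\operatorname{sign}f(i)=\sigma_i$. Hence
$$
\E\sum_l\eta_l\sum_{i\in B_l}\sigma_i\operatorname{sign}f(i)\ge\beta\Sigma-2\beta^2D\Sigma=\frac{\beta\Sigma}2.
$$
Lemma~\ref{Aprob}(iii), applied for fixed $(\eta_l)$, and Jensen's inequality bound the left-hand side by $C\sqrt{n\beta\Sigma}$. Thus $\beta\Sigma\le Cn$.
\end{proof}

\begin{lemma}\label{halve}
Let $m\ge4C_0n$ and $0<\delta\le1/2$. There is $s\in\{-1,0,1\}^m$ with $\sum s_i=0$ and at least $m/4$ entries equal to $-1$ that has the following property. For all $f\in F$ and $\lambda>0$ there is a set $T$ with $\{|f|>(1+\delta)\lambda\}\subset T\subset\{|f|>\lambda\}$ and
\begin{equation}\label{disc}
\Big|\sum_{i\in T}s_i\Big|\le\delta\,\#T+b\sum_{1\le4^j\le Cn}4^{-j}\,\#\{|f|>2^{-j}\delta\lambda\},\qquad b=\frac{Cn\log^2(m/\delta)}{\delta m}.
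\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may fix $\lambda=16/\delta$. Put $D=m/(4C_0n)$ and remove from $[m]$ a maximal disjoint family of $D$-free sets. By Lemma~\ref{free}, the remaining set $Z$ has at least $3m/4$ points. It has no $D$-free subset. Form as many disjoint pairs in $Z$ as possible. Independently for each pair, give its points opposite random signs $s_i$, and put $s_i=0$ elsewhere. It suffices to construct $T\cap Z$.

If $\mathcal E(f)\le D$, then $|\operatorname{Re}f|,|\operatorname{Im}f|<1$ on $Z$, because no singleton in $Z$ is $D$-free. In this case we take $T\cap Z=\emptyset$.

For $k\ge1$, consider the functions $g\in\operatorname{Re}F$ with $\mathcal E(g)\le Dk/4$, truncated to $[-2\lambda,2\lambda]$. They cannot shatter a $k$-point subset of $Z$ in the sense of Lemma~\ref{Aprob}(iv). Otherwise the differences $g_\sigma-g_{-\sigma}$ of the untruncated functions would show that this subset is $D$-free. By that lemma, the class has a uniform $2$-net on $Z$ with at most $\exp(Ck\log^2(m/\delta))$ elements.

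Let $\mathcal E(f)>D$ and $k=\lceil4\mathcal E(f)/D\rceil$. Approximate the truncated real and imaginary parts of $f$ by elements $g_1,g_2$ of this net, and put
$$
T\cap Z=\{(g_1^2+g_2^2)^{1/2}>\lambda+8\}.
$$
On $Z$ this set lies between $\{|f|>\lambda+16\}$ and $\{|f|>\lambda\}$. For each $k$ there are at most $\exp(Ck\log^2(m/\delta))$ such sets. By Hoeffding's inequality and the union bound, some choice of $s$ gives, for all of them and all $k$,
$$
\Big|\sum_{i\in T}s_i\Big|\le C\sqrt{k\,\#T}\,\log\frac m\delta\le\delta\,\#T+\frac{C\log^2(m/\delta)}{\delta}\cdot\frac{\mathcal E(f)}D.
$$

Finally, $\mathcal E(f)\le\sum_{j\ge1}4^{1-j}\#\{|f|>2^{-j}\}$. The terms with $4^j>Cn$ contribute at most $D/2\le\mathcal E(f)/2$, so they can be dropped at the cost of a factor $2$. Since $\delta\lambda=16$, a shift of the index $j$ gives \eqref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ri}]
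Fix $X\in\mathcal X(q,\rho,M)$; none of the choices below depends on $X$. For a probability measure $\nu$ put $\nu_f(\lambda)=\nu\{|f|>\lambda\}$. Let $\|f\|_\nu$ be the $X$-norm of a function on $(\Omega,\mu)$ with distribution function $\nu_f$. We use the following fact:
\begin{equation}\label{sub}
\mu_g\le\sum_j\mu_{g_j}\quad\Longrightarrow\quad\|g\|_X^\rho\le\sum_j\|g_j\|_X^\rho.
\end{equation}
To see it, form the disjoint sum of the $|g_j|$ and keep its largest values on a set of measure one. This part can be realized on $\Omega$, and its distribution function dominates $\mu_g$.

The functions $|f|^2-\lambda^2$ lie in a real space of dimension at most $n^2+1$. By Lemma~\ref{Aprob}(ii) and (iii), for $0<\theta<1$ there is an empirical measure $\nu^0$ on $m_0\le Cn^2/\theta^2$ points with $|\nu^0_f-\mu_f|\le\theta$ for all $f\in F$. The Nikolskii inequality gives $\mu_f(\sup|f|/(2H))\ge1/(2H^2)$. Both distribution functions vanish for $\lambda\ge\sup|f|$, so
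$$
|\nu^0_f(\lambda)-\mu_f(\lambda)|\le2H^2\theta\,\mu_f\big(\lambda/(2H)\big),\qquad\lambda>0.
$$
Take $\theta=c(\e/H)^C$. By \eqref{sub} and \eqref{boyd}, $\|f\|_{\nu^0}$ lies between $(1\pm\e/3)\|f\|_X$. Also $\log m_0\le C\ell$, where $\ell=\log(nH/\e)$.

Suppose that a discrete probability measure $\nu$ has $m\le m_0$ atoms of equal mass, where repeated points are counted as different atoms. Multiply these masses by $1+s_i$, with $s$ from Lemma~\ref{halve}, and denote the new probability measure by $\nu'$. By \eqref{disc},
$$
\nu'_f((1+\delta)\lambda)\le\nu_f(\lambda)+\Delta(\lambda),\qquad\nu_f((1+\delta)\lambda)\le\nu'_f(\lambda)+\Delta(\lambda),
$$
where
$$
\Delta(\lambda)=\delta\nu_f(\lambda)+\sum_{1\le4^j\le Cn}b4^{-j}\nu_f(2^{-j}\delta\lambda).
$$
We perform this operation only if
$$
m\ge N_0:=Cn^{\max\{1,q/2\}}\,\delta^{-q-2}\log^2(m_0/\delta).
$$
Then $bn^{\max\{0,q/2-1\}}\le\delta^{q+1}$, and so $2^j\delta^{-1}(b4^{-j})^{1/q}\le C\delta^{1/q}$ for every $j$ in the sum. By \eqref{boyd}, each term of $\Delta$ is the distribution function of a function of norm at most $C\delta^{1/q}\|f\|_\nu$. Now \eqref{sub} yields
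\begin{equation}\label{one}
\big|\,\|f\|_{\nu'}^\rho-\|f\|_\nu^\rho\,\big|\le C(\delta+\delta^{\rho/q}\log n)\,\|f\|_\nu^\rho.
\end{equation}

Start with $\nu^0$. Apply the operation to the atoms of mass $1/m_0$ until fewer than $N_0$ of them remain. Then do the same with the atoms of mass $2/m_0$, and so on. Each operation at least halves the number of atoms of the current mass, and there are at most $1+\log_2m_0$ possible masses. After at most $C\ell^2$ operations we reach a measure $\nu$ with at most $CN_0\ell$ atoms.

Choose $\delta=c(\e/\ell)^C$. By \eqref{one}, $\|f\|_\nu$ lies between $(1\pm\e/3)\|f\|_{\nu^0}$. Let $x_1,\dots,x_N$ be the distinct points that carry $\nu$. Since $\mu$ is nonatomic, there is a partition with $\mu(\Omega_k)=\nu\{x_k\}$ and $x_k\in\Omega_k$. The middle term of \eqref{rimz} then equals $\|f\|_\nu$.
\end{proof}

\begin{example}
\rm Trigonometric polynomials in any number of variables with any set of $n$ frequencies satisfy the hypothesis with $H=\sqrt n$. For them, and whenever $H$ is bounded by a power of $n$, inequality \eqref{step} holds with $n^{\max\{1,q/2\}}\log^Cn$ nodes in the following spaces, after an Aoki--Rolewicz renorming if necessary:
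\begin{itemize}
\item[$(i)$] the Lorentz spaces $L_{q,s}$, $0<q<\infty$, $0<s\le\infty$;
\item[$(ii)$] the Orlicz spaces $L_\Phi$ with $\Phi$ convex and $\Phi(t)/t^q$ nonincreasing.
\end{itemize}
The exponent in Theorem~\ref{ri} is optimal. Clearly $N\ge\dim F$. For $q>2$, Example~\ref{ex}$(i)$ with $p=q$ gives a subspace of $L_q$ with $H\le\sqrt{rd}\le n^C$ that needs $cn^{q/2}$ nodes. By Example~\ref{ex}$(ii)$, the dependence on $H$ cannot be removed.
\end{example}

\subsection{Historical notes}\label{hist}

For subspaces of $L_q$, the bound $n^{\max\{1,q/2\}}$ up to logarithms goes back to Bourgain, Lindenstrauss, and Milman \cite{BLM} and Talagrand \cite{Ta}. Its development as sampling discretization is surveyed in \cite{KKLT,DKT}. The logarithms have been removed in the recent preprints \cite{PT,DK,Lin}, so for $L_q$ itself our bounds give nothing new.

Outside $L_q$, the closest works are \cite{KT}, which treats general lattices under a Bernstein inequality, and the paper of Kosov and Tikhonov \cite{KoT}. The latter contains two-sided estimates in Orlicz spaces under a Nikolskii type assumption, and one-sided estimates for arbitrary subspaces. Jambulapati, Lee, Liu, and Sidford sparsified sums of norms \cite{JLLS1} and sums of loss functions of at most quadratic growth \cite{JLLS2}.

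Several of our tools adapt known ideas. Lemma~\ref{dens} combines a change of density in the spirit of Lewis \cite{Le} with Talagrand's proof of the dual Sudakov inequality, see \cite{LeT}; densities of the same type are used in \cite{JLLS1}. The median of Cauchy sums in Lemma~\ref{hull} is Indyk's device \cite{In}. Lemma~\ref{meas} is a form of the Maurey and Pietsch factorization arguments. The last step of the proof of Theorem~\ref{main} is an $\e$-net argument as in \cite{HW}, and repeated random halving is used in \cite{Ta}.

\section{Applications}

\subsection{Approximation by sampling operators}

For an everywhere defined function $u\in X$, put
$$
\widetilde E(u,F)_X=\inf\big\{\|h\|_X:\ f,h\in F,\ |u-f|\le|h|\text{ on }\Omega\big\}.
$$
This does not exceed the usual best one-sided approximation, which is the infimum of $\|f_2-f_1\|_X$ over $f_1,f_2\in F$ with $f_1\le u\le f_2$. In \cite[Section~7]{KT}, the error of trigonometric Lagrange interpolation is bounded by the latter quantity in translation invariant lattices with bounded Fourier sums. For general $X$ and $F$ we have the following result.

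\begin{theorem}\label{rec}
{\rm(A)} Let $X$ and $F$ be as in Theorem~\ref{main}. There is a map $R$ with values in $F$ that uses at most $Cn^{\alpha(p,q)}\log^{Q+5}n$ values of $u$ at fixed nodes and satisfies
$$
\|u-Ru\|_X\le4\,\widetilde E(u,F)_X,\qquad u\in X.
$$

\noindent{\rm(B)} Let $X$, $D$, and $F$ be as in Theorem~\ref{lower}, with $D>1$. Suppose that a map $R$, linear or not, uses only the values of $u$ on $S$ and satisfies $\|u-Ru\|_X\le(D-1)\widetilde E(u,F)_X$ for all $u\in X$. Then $\#S\ge cn^{\alpha(p,q)}$.
\end{theorem}

\begin{proof}
(A) Apply Theorem~\ref{main} with $\e=1/3$, and let $Ru$ minimize $\|(u-g)|_S\|_Y$ over $g\in F$. If $|u-f|\le|h|$, then $\|(u-f)|_S\|_Y\le\|h\|_X$. Hence $\|(Ru-f)|_S\|_Y\le2\|h\|_X$, and \eqref{mz} gives $\|Ru-f\|_X\le3\|h\|_X$. It remains to add $\|u-f\|_X\le\|h\|_X$.

(B) Let $f,h\in F$ and $|f|\le|h|$ on $S$. The function $u=f\chi_{\{|f|\le|h|\}}$ coincides with $f$ on $S$, so $Ru=Rf=f$. Since $|u|\le|h|$, we obtain
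$$
\|f\|_X\le\|u\|_X+\|u-Ru\|_X\le D\|h\|_X.
$$
Thus \eqref{mon} holds, and Theorem~\ref{lower} applies.
\end{proof}

\subsection{Embeddings}

Theorem~\ref{main}(B) also gives a lattice counterpart of the embedding theorem of \cite{BLM}.

\begin{corollary}
Let $1\le p\le q<\infty$ and $\e>0$. Every $n$-dimensional subspace of a $p$-convex and $q$-concave Banach function lattice is $(1+\e)$-isomorphic to a subspace of a space with a $1$-unconditional basis of dimension at most $C_\e\, n^{\alpha(p,q)}\log^{Q+5}n$.
\end{corollary}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{Alat}
{\rm(i)} {\rm\cite[1.d.5, 1.d.8]{LT}} A Banach lattice that is $p$-convex and $q$-concave with constant $M$ has a $C(M)$-equivalent lattice norm for which both constants are one. This norm is also $p'$-convex and $q'$-concave with constant one for $1\le p'\le p$ and $q'\ge q$.

{\rm(ii)} {\rm\cite[1.f.7, 1.f.12]{LT}} If a Banach lattice is not $q$-concave for any $q<\infty$, then for each $r$ it contains disjoint $u_1,\dots,u_r\ge0$ with $\|u_j\|\ge1$ and $\|\sum u_j\|\le2$.

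{\rm(iii)} {\rm\cite{DJT}} The identity of an $n$-dimensional normed space has $2$-summing norm $\sqrt n$. Consequently, if $\dim F\le n$, $Q\ge2$, and $y_j\in F^*$, then
$$
\sum_j\|y_j\|_{F^*}^Q\le n^{Q/2}\sup_{f\in B_F}\sum_j|y_j(f)|^Q.
$$
\end{lemma}

\begin{lemma}\label{Aprob}
{\rm(i)} {\rm\cite{Bo}} If $\xi$ is a linear functional of a log-concave random vector, then $\PP(|\xi|>s\E|\xi|)\le2e^{-cs}$ for $s>0$.

{\rm(ii)} {\rm\cite{LeT,Ve}} Let $\nu_Z$ be the empirical measure of independent points $z_1,\dots,z_m$ with law $\nu$. For a pointwise separable, uniformly bounded class $\mathcal G$ of measurable functions,
$$
\E\sup_{g\in\mathcal G}\Big(\pm\int g\,d(\nu-\nu_Z)\Big)\le\frac2m\,\E\sup_{g\in\mathcal G}\sum_i\sigma_ig(z_i).
$$
For a bounded set $A\subset\R^m$ and an $L$-Lipschitz function $\psi$,
$$
\E\sup_{a\in A}\sum_i\sigma_i\psi(a_i)\le L\,\E\sup_{a\in A}\sum_i\sigma_ia_i.
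$$

{\rm(iii)} {\rm\cite[Ch.~8]{Ve}} If $G$ is a real function space of dimension $d$, the sets $\{g>0\}$, $g\in G$, have VC dimension at most $d$. Hence, for any points $z_1,\dots,z_m$,
$$
\E\sup_{g\in G}\Big|\sum_i\sigma_i\chi_{\{g>0\}}(z_i)\Big|\le C\sqrt{dm}.
$$

{\rm(iv)} {\rm\cite{ABCH}} Let $\mathcal G$ be a class of functions from a set of at most $m$ points to $[-R,R]$, $R\ge2$. Say that $\mathcal G$ shatters $B$ if there are numbers $t_i$ such that for every $\sigma\in\{-1,1\}^B$ some $g_\sigma\in\mathcal G$ satisfies $\sigma_i(g_\sigma(i)-t_i)\ge1/2$ on $B$. If no $k$-point set is shattered, then $\mathcal G$ has a $2$-net in the uniform norm with at most $\exp(Ck\log^2(mR))$ elements.
\end{lemma}

\end{document}
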